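# On the Kernelization Complexity of Contraction to Hereditary Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $\mathcal H$-Contraction problem, we are given a graph $G$ and an integer $k$, and we must decide whether at most $k$ edge contractions turn $G$ into a member of the class $\mathcal H$. Published kernelization lower bounds for this problem treat particular classes. We prove a general one. If $\mathcal H$ is any hereditary class of unbounded maximum degree, other than the class of all graphs, then $\mathcal H$-Contraction has no polynomial compression unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. In particular, $H$-Free Contraction has a polynomial kernel only for $H=K_1$ and $H=K_2$.

We then consider classes of bounded degree. Saurabh and Tale asked whether Maximum Degree Contraction has a lossy kernel of polynomial size. Under the same assumption, we show that it has none for any constant approximation ratio, even when the degree bound is a fixed constant. On the positive side, we give a polynomial compression for every MSO-definable class of bounded degree and bounded treewidth.

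## 1 Introduction

A graph modification problem is specified by a target class $\mathcal H$ and an operation. It asks whether few applications of the operation bring a given graph into $\mathcal H$. The usual targets are *hereditary*, that is, closed under taking induced subgraphs. For vertex deletion there are theorems that treat such classes uniformly, the best known being the NP-hardness theorem of Lewis and Yannakakis [23]. This article gives a uniform theorem on kernelization for edge contraction.

> **$\mathcal H$-Contraction**  **Parameter:** $k$
> **Input:** Graph $G$, integer $k$
> **Question:** Can a graph in $\mathcal H$ be obtained from $G$ by at most $k$ edge contractions?

Asano and Hirata [3] proved the problem NP-hard for a range of classes. Heggernes et al. [19] gave a linear vertex kernel for paths and ruled out a polynomial kernel for trees. Cai and Guo [8] ruled out polynomial kernels for cliques and for $K_t$-free graphs with $t\ge4$. Krithika et al. [21] did so for bicliques. The problem is FPT for planar graphs [17] and for bipartite graphs [20]. Heggernes et al. [20] asked whether Bipartite Contraction has a polynomial kernel, and Guillemot and Marx [18] repeated the question. Chakraborty and Sandeep [9] showed that $H$-Free Contraction, where $H$ is forbidden as an induced subgraph, is NP-complete for every $H$ other than $K_1$ and $K_2$.

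Saurabh and Tale [27] remark that most contraction problems have no polynomial kernel. Our main result turns this remark into a theorem.

**Theorem 1.** *Let $\mathcal H$ be a hereditary class that has unbounded maximum degree and does not contain all graphs. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, $\mathcal H$-Contraction does not admit a polynomial compression.*

The class need not be closed under contraction or disjoint union, have finitely many obstructions, or be decidable. Special cases include bipartite, planar, outerplanar, interval, claw-free and perfect graphs. Neither heredity nor unbounded degree can be dropped: there are polynomial kernels for balanced bicliques [21] and for paths [19].

**Corollary 2.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, $H$-Free Contraction admits a polynomial kernel if and only if $H\in\{K_1,K_2\}$.*

Indeed, those two cases are solvable in polynomial time. For every other $H$, all cliques or all stars are $H$-free.

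By Theorem 1, a non-trivial hereditary class with a polynomial kernel consists of graphs of maximum degree at most some $d$. Taking all such graphs as the target gives Maximum Degree Contraction (MDC). Belmonte et al. [4] proved that MDC is FPT parameterized by $k+d$, and gave a linear vertex kernel on connected graphs for $d=2$. Saurabh and Tale [27] excluded a polynomial compression in $k+d$, by a reduction in which $d$ grows with the input. Since several contraction problems have small lossy kernels [22], they asked whether MDC has one. Our second result says that it does not.

**Theorem 3.** *Fix $d\ge13$ and $\alpha\ge1$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, MDC with degree bound $d$, parameterized by $k$, admits neither a polynomial compression nor an $\alpha$-approximate polynomial compression.*

Bounding the treewidth as well changes the answer.

**Theorem 4.** *If $\mathcal H$ has bounded maximum degree and bounded treewidth and is definable in monadic second-order logic (MSO), then $\mathcal H$-Contraction admits a polynomial compression.*

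Thus, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, an MSO-definable hereditary class of bounded treewidth has a polynomial compression exactly when its degree is bounded.

The paper is organized as follows. Section 2 contains preliminaries and divides the classes of Theorem 1 into three types. Section 3 gives one reduction for each type. Sections 4 and 5 prove Theorems 3 and 4. Section 6 states what remains open.

## 2 Preliminaries

We write $[q]$ for $\{1,\dots,q\}$.

### 2.1 Graph Theory

Graphs are finite and simple. To *join* two vertex sets is to add all edges between them. A graph is *$q$-colorable* if its vertices can be partitioned into $q$ independent sets, some possibly empty. It is *$q$-apex* if it is connected and becomes $q$-colorable after deleting some vertex. The $1$-apex graphs are the stars.

Let $\mathrm{Ram}(c,f)$ be the least integer such that every graph with that many vertices has a clique of size $c$ or an independent set of size $f$. We use the following consequence of Lovász's theorem on Kneser graphs.

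**Proposition 5 ([25]).** *If the $f$-element subsets of a $4f$-element set are colored with $2f$ colors, then two disjoint subsets have the same color.*

### 2.2 Graph Contraction

A *witness structure* of $G$ is a partition $\mathcal W$ of $V(G)$ into connected sets, called *witness sets*. The graph $G/\mathcal W$ has vertex set $\mathcal W$, and two sets are adjacent if $G$ has an edge between them. The *cost* of $\mathcal W$ is $\sum_{W\in\mathcal W}(|W|-1)$. A *solution* to $(G,k)$ is a witness structure of cost at most $k$ with $G/\mathcal W\in\mathcal H$. An instance is a Yes instance exactly when it has a solution.

We write $W(u)$ for the witness set containing $u$. A witness set is *big* if it has at least two vertices. A vertex set is *intact* if it meets no big witness set.

**Observation 6.** *Let $\mathcal W$ have cost at most $k$.*

1. *Among any $2k+1$ pairwise disjoint vertex sets, one is intact.*
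2. *For every $T\subseteq V(G)$, at least $|T|-k$ witness sets are contained in $T$.*

*Proof.* At most $2k$ vertices lie in big witness sets, which gives (1). For (2), a witness set $W$ costs at least $|W\cap T|$ unless it is contained in $T$, in which case it costs $|W\cap T|-1$. ∎

For any map $\chi:V(G)\to[q]$, the monochromatic connected components form a witness structure, and contracting them gives a $q$-colorable graph. The *cost of $\chi$* is the cost of this structure. This view of contraction underlies the algorithms for Bipartite Contraction [20, 26].

### 2.3 Hereditary Classes

We classify $\mathcal H$ by the partitionable graphs that it contains, in the spirit of the coloring number of a hereditary property [7].

**Lemma 7.** *Let $\mathcal H$ be as in Theorem 1. There are an integer $q\ge1$ and a graph $F\notin\mathcal H$ such that one of the following holds.*

* ***Type I.*** *$\mathcal H$ contains every graph covered by $q$ cliques, and $F$ has a clique $Z$ such that $F-Z$ is covered by $q$ cliques.*
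* ***Type II.*** *Some $K_c$ is not in $\mathcal H$, every $q$-apex graph is in $\mathcal H$, and $F$ has an independent set $Z$ such that $F-Z$ is $q$-colorable.*
* ***Type III.*** *Some $K_c$ is not in $\mathcal H$, $q\ge2$, every $q$-colorable graph is in $\mathcal H$, and $F$ is $q$-apex.*

*Proof.* Suppose $\mathcal H$ contains all cliques. Let $q$ be largest such that $\mathcal H$ contains all graphs covered by $q$ cliques. It exists because $\mathcal H$ misses some graph. A graph outside $\mathcal H$ covered by $q+1$ cliques gives Type I.

Otherwise some $K_c$ is not in $\mathcal H$. By Ramsey's theorem applied to large neighborhoods, $\mathcal H$ contains all stars, and hence all edgeless graphs. Let $q$ be largest such that $\mathcal H$ contains all $q$-colorable graphs, so $1\le q<c$. If $\mathcal H$ contains all $q$-apex graphs, then a $(q+1)$-colorable graph outside $\mathcal H$ gives Type II. If not, then $q\ge2$ and we have Type III. ∎

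As $\mathcal H$ is hereditary, a graph obtained by adding vertices to $F$ is also outside $\mathcal H$. We use this twice.

### 2.4 Parameterized Complexity

A *polynomial compression* is a polynomial-time reduction, to an arbitrary language, whose output size is polynomial in the parameter. Every polynomial kernel is one. We refer to [11] for background.

**Proposition 8 ([12, 13, 16]).** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, neither CNF-SAT parameterized by the number of variables nor Red Blue Dominating Set parameterized by the number of blue vertices admits a polynomial compression.*

An *OR-cross-composition* from 3-SAT takes $t$ formulas of size at most $s$. In polynomial time it produces an instance with parameter $(s+\log t)^{O(1)}$ that is a Yes instance exactly when some formula is satisfiable. The formulas may be assumed to agree on a polynomial-time computable invariant that takes $s^{O(1)}$ values.

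**Proposition 9 ([6]).** *If 3-SAT OR-cross-composes into a parameterized problem, then that problem has no polynomial compression unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

## 3 No Polynomial Kernel for Classes of Unbounded Degree

We know little about $\mathcal H$ beyond Lemma 7, so each reduction creates a gap. A Yes instance will contract to a graph that the lemma places in $\mathcal H$. In a No instance, every contraction within the budget will leave an induced copy of $F$ or, for Types II and III, of $K_c$. Throughout, $F$, $q$ and $c$ are constants.

### 3.1 Classes of Type I

In Set Splitting we are given a family $\mathcal E$ of subsets of a universe $U$. We ask for a partition of $U$ into two parts that both meet every member of $\mathcal E$. We may assume $|U|\ge2$ and $\mathcal E\neq\emptyset$.

Parameterized by $|U|$, the problem inherits the lower bound for CNF-SAT in Proposition 8. To see this, let $U$ consist of the literals and a new element $\bot$. Take the sets $\{x,\bar x\}$ for all variables $x$ and $C\cup\{\bot\}$ for all clauses $C$. The part avoiding $\bot$ is then the set of true literals.

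**Reduction.** Let $f=|Z|$, which is positive as $F\notin\mathcal H$. Start with a clique $T$ consisting of $2f$ disjoint copies $U_1,\dots,U_{2f}$ of $U$, and set $k=|T|-4f$.

Consider every injection $\pi:Z\to T$ and every tuple $(E_1,\dots,E_{2f})$, where $E_i$ is the copy in $U_i$ of a member of $\mathcal E$. For each such choice, add $2k+1$ copies of $F-Z$, called *petals*. In these petals, make the copy of a vertex $w$ adjacent to all vertices of
$$E_1\cup\dots\cup E_{2f}\cup\pi(N_F(w)\cap Z).$$
Finally, join every two distinct petals of the whole construction. Call the graph $G$. It has polynomial size, and $k=O(|U|)$.

**Lemma 10.** *$(G,k)$ is a Yes instance if and only if $\mathcal E$ can be split.*

*Proof.* Given a splitting, contract each of its two parts in each $U_i$. This costs $2f(|U|-2)=k$, and each of the $4f$ resulting vertices is adjacent to all other vertices. The petals together are covered by $q$ cliques. Hence so is the whole contracted graph, and it belongs to $\mathcal H$.

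Conversely, let $\mathcal W$ be a solution and suppose that $\mathcal E$ cannot be split. By Observation 6, we can fix $4f$ witness sets contained in $T$. Call a collection of $f$ of them *$i$-hitting* if its union meets every member of $\mathcal E$ in the copy $U_i$. Two disjoint collections cannot both be $i$-hitting, as they would give a splitting. By Proposition 5, some collection $\{W_z:z\in Z\}$ is therefore not $i$-hitting for any $i\in[2f]$.

For each $i$, choose $E_i$ disjoint from the union of this collection. Choose $\pi(z)\in W_z$ for each $z$. One petal for these choices is intact. Its copy of $w$ is adjacent to $W_z$ exactly when $wz\in E(F)$, and the sets $W_z$ are pairwise adjacent. So $G/\mathcal W$ has an induced copy of $F$, a contradiction. ∎

### 3.2 Classes of Type II

In Red Blue Dominating Set we are given a bipartite graph with sides $R$ and $B$, and an integer $l\le|B|$. We ask whether at most $l$ vertices of $R$ dominate $B$. As in [19, 27], contracted red vertices will supply connectivity. We must also ensure that the copies of $F$ offer no shortcut.

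**Reduction.** Add to $Z$ a new vertex adjacent to all of $F-Z$. Let
$$f=|Z|,\qquad \Delta=\mathrm{Ram}(c,f),\qquad m=\Delta+f\Delta(l+1).$$
Construct $G$ as follows.

* Add an independent set $T$ of *terminals*. It consists of a root and a set $T_{i,y}$ of size $m$ for each $i\in[\Delta]$ and $y\in B$. Set $k=|T|-1+\Delta l$.
* For each $i\in[\Delta]$ and $x\in R$, add a vertex $x_i$. Make it adjacent to the root and to all of $T_{i,y}$ for every neighbor $y$ of $x$.
* For each injection $\pi:Z\to T$, add $2k+1$ copies of $F-Z$, again called petals. Make the copy of $w$ adjacent to all vertices of $\pi(N_F(w)\cap Z)$.

The graph has polynomial size, and $k=O(|B|^2)$.

**Lemma 11.** *$(G,k)$ is a Yes instance if and only if at most $l$ vertices of $R$ dominate $B$.*

*Proof.* Let $D$ be such a dominating set. The set $T\cup\{x_i:x\in D,\ i\in[\Delta]\}$ is connected, and contracting it costs at most $k$. The new vertex is adjacent to all others. Deleting it leaves disjoint petals and isolated vertices. So the result is $q$-apex and lies in $\mathcal H$.

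Conversely, let $\mathcal W$ be a solution, and let $\mu$ be the number of witness sets that meet $T$. If $\mu\ge\Delta$, then $f$ of these sets are pairwise non-adjacent, since $G/\mathcal W$ has no $K_c$. Picking a terminal in each defines an injection $\pi$, and an intact petal for $\pi$ completes an induced $F$. Hence $\mu<\Delta$.

Let $J$ be the set of non-terminals in these $\mu$ sets. From $|T|+|J|-\mu\le k$ we get $|J|<\Delta(l+1)$. So for some $i$, the set $D=\{x\in R:x_i\in J\}$ has size at most $l$.

Suppose $D$ does not dominate some $y\in B$. Fewer than $\Delta$ vertices of $T_{i,y}$ form singleton witness sets. Every other one has a neighbor in $J$, and this neighbor must be a petal vertex. A petal vertex is adjacent to at most $f$ terminals. Thus $m<\Delta+f|J|<m$, a contradiction. ∎

### 3.3 Classes of Type III

Here $\mathcal H$ contains all bipartite graphs, and it may be impossible to force two distant vertices to merge. We use chain reactions instead: a contraction creates a copy of $F$, which forces another contraction.

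We first give an overview. A binary tree of gadgets carries such a chain from its root to one of $t$ instances of Independent Set. Each vertex of that instance is represented by many small connected pieces. For a vertex in the independent set, the pieces are contracted separately, which saves one contraction per piece. For every edge, the pieces of one endpoint must instead be merged into a few witness sets.

For an unknown class $\mathcal H$, we have no useful lower bound on the cost of pieces that stay separate. We absorb this loss with the following consequence of the PCP theorem.

**Proposition 12 ([2, 14]).** *For every integer $\gamma\ge1$, there is a polynomial-time algorithm that maps a 3-CNF formula to a graph $J$ and an integer $\kappa\in[|V(J)|]$ with the following property. The independence number of $J$ is at least $\kappa$ if the formula is satisfiable, and at most $\kappa/\gamma$ otherwise.*

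Fix a vertex $v$ of $F$ and a partition $F_1,\dots,F_q$ of $F-v$ into independent sets. Let $N_i=N_F(v)\cap F_i$. Each $N_i$ is non-empty, as $F$ is not $q$-colorable. By adding two vertices not adjacent to $v$, we may assume that some $w_1\in F_1$ is adjacent to all of $F_2$, and some $w_2\in F_2$ is adjacent to all of $F_1$. Let
$$f=|V(F)|,\qquad b=|F_1|+|F_2|+2,\qquad \Delta=\mathrm{Ram}(c,f).$$

To *attach* a copy of $F-v$ to a pair $(X,Y)$ of vertex sets, we join its set $N_1$ to $X$ and its set $N_2\cup\dots\cup N_q$ to $Y$. We use the names $F_i,N_i,w_i$ in every copy.

We work with an auxiliary graph $\Gamma$ whose edges are labeled *soft* or *hard*. A coloring $V(\Gamma)\to[q]$ is *good* if no hard edge is monochromatic. A witness structure is *soft* if each of its sets is connected by soft edges. The next lemma removes the labels.

**Lemma 13.** *From $\Gamma$ and $k$ one can construct a graph $G$, in time polynomial in $|V(\Gamma)|+k$, such that:*

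1. *if $\Gamma$ has a good coloring of cost at most $k$, then $(G,k)$ is a Yes instance;*
2. *if $(G,k)$ is a Yes instance, then $(\Gamma,k)$ has a soft solution.*

*Proof.* For every hard edge $xy$, attach $2k+1$ copies of $F-v$ to $(\{x\},\{y\})$.

For (1), extend the coloring to each copy. Give $F_1$ the color of $y$, and give $F_2,\dots,F_q$ the other $q-1$ colors. As $x$ and $y$ have different colors, no new edge is monochromatic. So $G$ contracts to a $q$-colorable graph at cost at most $k$.

For (2), let $\mathcal W$ be a solution to $(G,k)$. No witness set contains both ends of a hard edge, since together with an intact copy it would induce $F$. Consequently, a path inside a witness set between two vertices of $\Gamma$ uses no hard edge and enters no copy. The non-empty intersections of witness sets with $V(\Gamma)$ therefore form a soft witness structure $\mathcal W'$ of cost at most $k$.

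Suppose two witness sets that meet $V(\Gamma)$ are adjacent through an edge with an end in a copy attached to $xy$. Then one of them contains $x$ and the other contains $y$, so they are also adjacent in $\Gamma$. Hence $\Gamma/\mathcal W'$ is an induced subgraph of $G/\mathcal W$, and it lies in $\mathcal H$. ∎

We use two gadgets. All their edges are hard unless declared soft.

* A *fork* on $(X,Y)$ is an attached copy of $F-v$. Its *left side* is $N_1$ and its *right side* is $N_2$. The edges between $X$ and $N_1$, and those between $Y$ and $N_2$, are soft.
* A *relay* on $(X,Y)$ is an attached copy of $F-v$ together with two new vertices $p_L,p_R$, called *portals*. Its left side is $F_1\cup\{p_L\}$ and its right side is $F_2\cup\{p_R\}$. Each portal is adjacent to the whole opposite side. All edges between the two sides are soft. The union of the sides, which has $b$ vertices, is the *body*.

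**Reduction.** Take $t=2^h$ formulas with $h\ge1$, repeating formulas if necessary. Apply Proposition 12 with $\gamma=2b$. We may assume that all the resulting graphs have vertex set $[n]$ and the same value $\kappa$. Set
$$\lambda=fn^2,\qquad \Lambda=2fh+(b+f)n^2,\qquad \beta=2(\Lambda+2b\Delta\lambda)+1,$$
$$k=\beta(bn-\kappa)+\Lambda .$$

We first build the *selector*. Each node of a complete binary tree of height $h$ receives a pair of vertex sets. The root receives $(\{o\},\{o\})$ for a new vertex $o$. If an internal node has the pair $(X,Y)$, place a fork on it, with left side $L$ and right side $R$. The two children receive $(X,L)$ and $(R,Y)$. The soft edges of the selector are exactly the edges that join the two sets of a non-root pair.

Assign the $t$ graphs to the leaves. For a leaf with pair $(X,Y)$ and graph $J$, add the following *block*.

* For each $g\in[n]$, place $\beta$ relays on $(X,Y)$. These are the *vertex relays* of $g$.
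* For each edge $gg'$ of $J$ with $g<g'$, place an *edge relay* on $(X,Y)$. Place a fork on the pair formed by the left and right sides of this relay. The vertices in the two sides of the fork are its *left links* and *right links*. Add soft edges from its left links to the portal $p_L$ of every vertex relay of $g$. Add soft edges from its right links to the portal $p_R$ of every vertex relay of $g'$.
* Let $C_L$ be the union of the left sides of all relays of the block, and define $C_R$ likewise. For each $C\in\{C_L,C_R\}$ and each injection $\pi:\{v\}\cup N_1\to C$, add a *guard*. This is a copy of $F-(\{v\}\cup N_1)$ in which $w$ is adjacent to $\pi(z)$ whenever $wz\in E(F)$. All edges of a guard are hard.

This completes $\Gamma$. It has polynomial size, and $k$ is polynomial in $n+\log t$. A block has at most $\lambda$ links. No soft edge leaves the selector or a block.

**Lemma 14.** *If one of the graphs has an independent set of size $\kappa$, then $\Gamma$ has a good coloring of cost at most $k$.*

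*Proof.* In every copy of $F-v$ and every guard, give color $i$ to $F_i$ for $i\ge3$. All other vertices will receive color 1 or 2, with each side of a gadget monochromatic. Call a pair $(X,Y)$ *equal* if $X$ and $Y$ have the same color, and *unequal* otherwise.

In a fork, we give $F_1$ and $F_2$ different colors, so its hard edges are properly colored. If its pair is unequal, we give $F_1$ the color of $Y$. Then both $(X,L)$ and $(R,Y)$ are unequal. If its pair is equal, we can choose which one of $(X,L)$ and $(R,Y)$ is equal, and the other is unequal. Starting at the root, we can thus arrange that the equal pairs of the selector are those on the path to a leaf of our choice. Choose a leaf whose graph has an independent set $I$ of size $\kappa$.

In a relay, give the left side the color opposite to that of $X$, and the right side the color opposite to that of $Y$. Its hard edges are then properly colored, and each of $C_L,C_R$ is monochromatic. In a guard on $C$, give $F_1\setminus N_1$ the color of $C$ and give $F_2$ the opposite color. All edges of the guard are properly colored.

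In a block that was not chosen, $C_L$ and $C_R$ have different colors. The fork rule gives the left links the color of $C_R$ and the right links the color of $C_L$. Such a block has no monochromatic edge.

In the chosen block, $C_L$ and $C_R$ have the same color. For each edge of the graph, pick an endpoint outside $I$. Give that color to the links adjacent to the vertex relays of this endpoint. The links on the other side of the fork get the opposite color. The coloring is now complete and good.

For $g\in I$, no monochromatic edge leaves the body of a vertex relay of $g$, so such a body costs at most $b-1$. All other big monochromatic components lie in the remaining bodies and links of the chosen block, or in the $h$ equal non-root pairs. Bounding their cost by their size, the total is at most
$$\beta\kappa(b-1)+\beta(n-\kappa)b+(b+f)n^2+2fh=k.\qquad∎$$

We turn to the converse.

**Lemma 15.** *If $(\Gamma,k)$ has a soft solution, then one of the graphs has independence number greater than $\kappa/(2b)$.*

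Fix a soft solution $\mathcal W$. Call a pair $(X,Y)$ *merged* if some witness set meets both $X$ and $Y$. We prove the lemma through a series of claims.

**Claim 16.** *Consider a fork or relay on a merged pair. Some vertex of its copy of $F-v$ is incident to a soft edge that lies inside a witness set.*

*Proof.* Otherwise the copy is intact. Let $W$ meet both sets of the pair. Then $W$ is adjacent to all of $N_1\cup\dots\cup N_q$.

It is adjacent to no other vertex of the copy. For a fork, those vertices have no neighbors outside the copy. For a relay, their neighbors all lie in the block, whereas $W$ lies in the selector. So $W$ and the copy induce $F$, a contradiction. ∎

**Claim 17.** *The pair of some leaf is merged.*

*Proof.* The pair of the root is merged. Take a deepest node whose pair is merged, and suppose it is internal. By Claim 16, some witness set contains a soft edge with an end in a side of the fork at this node. Every such edge joins the two sets of the pair of a proper descendant. This contradicts the choice of the node. ∎

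Fix such a leaf, with graph $J$. From now on, relays, links, $C_L$ and $C_R$ refer to its block.

**Claim 18.** *Let $C\in\{C_L,C_R\}$. A witness set that meets $C$ is adjacent to fewer than $\Delta$ other witness sets that meet $C$.*

*Proof.* Suppose $W$ violates the claim. As $\Gamma/\mathcal W$ has no $K_c$, there are pairwise non-adjacent neighbors $W_z$, $z\in N_1$, of $W$ that meet $C$. Choose $\pi(v)\in W\cap C$ and $\pi(z)\in W_z\cap C$. The guard of $\pi$ is intact, since no soft edge is incident to it. Together with $W$ and the sets $W_z$, it induces $F$. ∎

Call $g\in[n]$ *charged* if its vertex relays are adjacent to a left link $z$ such that $W(z)$ meets $C_L$, or to a right link $z$ such that $W(z)$ meets $C_R$.

**Claim 19.** *Every edge of $J$ has a charged endpoint.*

*Proof.* Apply Claim 16 to the edge relay. The soft edge obtained either ends in a link of the corresponding fork or joins the two sides of the relay. In the second case, apply Claim 16 to the fork.

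In both cases, some link of this fork shares its witness set with a neighbor along a soft edge. The soft neighbors of left links lie in $C_L$, and those of right links lie in $C_R$. So an endpoint is charged. ∎

Call a witness set *linked* if it contains a link.

**Claim 20.** *With at most $2\Delta\lambda$ exceptions, the body of each vertex relay of a charged vertex is covered by linked witness sets.*

*Proof.* Call two witness sets *close* if they are equal or adjacent, and in addition both meet $C_L$ or both meet $C_R$. There are at most $\lambda$ linked sets. By Claim 18, at most $2\Delta\lambda$ unlinked sets are close to a linked set.

Soft edges leaving the body of a vertex relay go from a portal to a link. So an unlinked set that meets such a body is contained in it. After discarding at most $2\Delta\lambda$ vertex relays, each remaining one has the following property.

> (∗) Every witness set that meets the body and is close to a linked set is itself linked.

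Consider a remaining vertex relay of a charged vertex. By symmetry, assume that $p_L$ is adjacent to a left link $z$ such that $W(z)$ meets $C_L$. Then $W(p_L)$ is close to $W(z)$, so it is linked.

Claim 16 gives a soft edge inside a witness set $M$ with an end that is a non-portal vertex of the body. Hence $M$ meets both sides of the relay. Since $p_L$ is adjacent to the whole right side, $M$ is close to $W(p_L)$. So $M$ is linked, and therefore it contains a portal.

Suppose $M$ contains $p_L$; the case of $p_R$ is symmetric. For every $u$ on the right side, $W(u)$ is equal or adjacent to $M$, and both sets meet $C_R$. By (∗), all these sets are linked.

In particular, $W(w_2)$ is big. It contains a soft neighbor of $w_2$, and all such neighbors lie on the left side. So $W(w_2)$ meets $C_L$. As $w_2$ is adjacent to the whole left side, (∗) shows that $W(u)$ is linked for every $u$ on the left side as well. ∎

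*Proof (of Lemma 15).* Suppose $J$ has independence number at most $\kappa/(2b)$. By Claim 19, at least $n-\kappa/(2b)$ vertices are charged. A linked set costs at least the number of its vertices that are not links. By Claim 20, the cost of $\mathcal W$ is at least
$$b\left(\beta\Big(n-\frac{\kappa}{2b}\Big)-2\Delta\lambda\right)=k+\frac{\beta\kappa}{2}-\Lambda-2b\Delta\lambda>k.$$
This is a contradiction. ∎

We can now prove the main theorem.

*Proof (of Theorem 1).* Apply Lemma 7. For Types I and II, Lemmas 10 and 11 give polynomial-time reductions in which $k$ is polynomial in the parameter of the source problem. A polynomial compression for $\mathcal H$-Contraction would thus give one for a problem in Proposition 8.

For Type III, Proposition 12 and Lemmas 13, 14 and 15 give an OR-cross-composition from 3-SAT. Proposition 9 completes the proof. ∎

## 4 No Lossy Kernel for Maximum Degree Contraction

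We follow the framework of Lokshtanov et al. [24]. The value of an edge set $A$ is $\min\{|A|,k+1\}$ if $G/A$ has maximum degree at most $d$, and $\infty$ otherwise.

An *$\alpha$-approximate polynomial compression* consists of two polynomial-time algorithms. The first produces an instance of size $k^{O(1)}$ of some parameterized optimization problem. The second lifts any $\rho$-approximate solution of that instance to an $\alpha\rho$-approximate solution of the input.

As in [24], we derive the lower bound from a communication protocol. In an *oracle communication protocol*, a polynomial-time player holds the input and interacts with a computationally unbounded oracle. The cost is the number of bits sent to the oracle.

**Proposition 21 ([12]).** *Let $t=t(s)$ be polynomially bounded. Suppose a protocol of cost $O(t\log t)$ decides whether one of $t$ given 3-CNF formulas of size at most $s$ is satisfiable. Then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

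In the reduction, one vertex has degree $d+1$. Its excess can be passed from vertex to vertex, and it can disappear only along the choices of a satisfying assignment. As in [27], binary trees keep the degrees small.

**Reduction.** Given $t$ formulas of size at most $s$, we first build a digraph $D$. It has a root $o$ and a node for each formula, each clause, and each occurrence of a literal. It also has a *conflict node* for each pair of opposite occurrences in the same formula. We impose the following requirements.

* The root requires one of the formula nodes.
* A formula node requires all its clause nodes.
* A clause node requires one of its occurrence nodes.
* An occurrence node requires all conflict nodes that involve it.

Realize each requirement by a balanced out-tree from the requiring node to the required nodes, with out-degrees at most two. The requiring node and the new inner nodes are OR gates for a requirement of the form "one of", and AND gates for "all". An empty requirement gives an AND gate with no outgoing arc. Each gate other than $o$ has one incoming arc. Each conflict node has two, from different gates.

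Define the *demand* $r(u)$ to be the out-degree of $u$ if $u$ is an AND gate, and $1$ otherwise. A set $A$ of arcs is *consistent* if:

* it contains an arc leaving $o$;
* whenever it contains the arc entering a gate $u$, it contains at least $r(u)$ arcs leaving $u$;
* it contains at most one arc entering each conflict node.

A consistent set selects a formula and a literal in each of its clauses, with no two selected literals opposite. So that formula is satisfiable. Conversely, a satisfying assignment of one formula gives a consistent set of size at most $k_0$, for a suitable bound $k_0=O(s^2+\log t)$. Set $k=\lceil\alpha k_0\rceil$.

A *leg* at a vertex is a path on $k+1$ new vertices with one end adjacent to that vertex. Construct $G$ from the underlying undirected graph of $D$ as follows.

* For each arc $a=(u,u')$, add a vertex $z_a$ adjacent to $u$ and $u'$. Give it $r(u')+1$ legs.
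* Give each node $u$ exactly $d-2\delta(u)-\sigma(u)$ legs. Here $\delta(u)\le3$ is the number of arcs at $u$. The value $\sigma(u)$ is $-1$ for the root, $1$ for conflict nodes, and $0$ otherwise.

Every node has at least $d-6$ legs, and node $u$ has degree $d-\sigma(u)$. All other vertices have degree at most five.

**Lemma 22.** *If some formula is satisfiable, then at most $k_0$ contractions reduce the maximum degree of $G$ to at most $d$. Otherwise, no set of at most $k$ contractions does.*

*Proof.* Let $A$ be consistent, and contract $z_a$ into the head of $a$ for every $a\in A$. For each such arc, the tail loses one neighbor, while the head $u'$ loses $z_a$ and gains $r(u')+1$ legs. The degree of node $u$ becomes
$$d-\sigma(u)+r(u)\,\mathrm{in}_A(u)-\mathrm{out}_A(u),\tag{1}$$
where $\mathrm{in}_A(u)$ and $\mathrm{out}_A(u)$ count the arcs of $A$ entering and leaving $u$. By consistency this is at most $d$. No other degree increases.

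Conversely, let $\mathcal W$ have cost at most $k$, and let $G/\mathcal W$ have maximum degree at most $d$. A witness set has at most $k+1$ vertices, so it cannot contain both a vertex and a whole leg at that vertex. Each leg at $x$ therefore gives $W(x)$ a separate neighbor contained in that leg. Since $2(d-6)>d$, no two nodes share a witness set.

Let $A$ be the set of arcs $a$ such that $z_a$ lies in the witness set of the head of $a$. Consider a node $u$ whose incoming arcs all belong to $A$. Each incoming arc gives $W(u)$ at least $r(u)+2$ neighbors. An outgoing arc gives it at least one neighbor, and at least two if the arc is not in $A$. These neighbors are distinct from each other and from those in the legs at $u$.

So the degree of $W(u)$ is at least (1). This applies to the root, to every gate entered by $A$, and to every conflict node entered twice by $A$. It follows that $A$ is consistent, so some formula is satisfiable. ∎

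*Proof (of Theorem 3).* Suppose an $\alpha$-approximate polynomial compression exists. The player constructs $(G,k)$, compresses it, and sends the result to the oracle. The oracle returns an optimal solution. The player lifts it and accepts if the lifted solution has value at most $k$.

If some formula is satisfiable, the lifted solution has value at most $\alpha k_0\le k$. Otherwise no solution has value at most $k$, by Lemma 22. The protocol is thus correct.

Its cost is $(s+\log t)^{O(1)}$, with an exponent independent of $t$. This is $O(t)$ when $t$ is a sufficiently large power of $s$, so Proposition 21 applies. For an ordinary compression, the oracle simply decides the compressed instance. ∎

## 5 A Polynomial Compression

We use the protrusion method of Bodlaender et al. [5]. Each protrusion is replaced by a table of costs. We need two known results.

**Proposition 23 ([15]).** *For fixed $\eta$, there is a polynomial-time algorithm that, given $G$ and $k$, either finds a set $X$ of size $O(k^2)$ such that $G-X$ has treewidth at most $\eta$, or correctly reports that no such set of size at most $2k$ exists.*

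**Proposition 24 ([1]).** *On graphs of bounded treewidth with boundedly many distinguished vertices, a smallest edge set satisfying a fixed MSO formula, which may quantify over edge sets, can be found in polynomial time.*

*Proof (of Theorem 4).* Let the graphs in $\mathcal H$ have maximum degree at most $d$ and treewidth at most $\eta$. Let $\mathcal H$ be defined by a sentence $\varphi$ of quantifier rank $\rho$.

A contraction lowers the maximum degree by at most one. So we reject if $G$ has a vertex of degree greater than $d+k$. Deleting the at most $2k$ vertices in the big witness sets of a solution leaves treewidth at most $\eta$. By Proposition 23, we therefore either reject or obtain a set $X$ as described there.

Compute a rooted tree decomposition of $G-X$ of width at most $\eta$. Mark one bag containing each vertex of $N(X)$, and close the marked nodes under lowest common ancestors. Let $Y$ be the union of $X$ and the marked bags. Then $|Y|=k^{O(1)}$. Each component of $G-Y$ has all its neighbors in at most two marked bags (see [11]).

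Call each component of $G-Y$ that has a neighbor in $Y$ a *piece*, and let the remaining components together form one more piece. There are at most $(d+k)|Y|+1$ pieces.

For a piece $C$, let $G_C$ have vertex set $N[C]$ and the edges of $G$ that have an end in $C$. This graph has bounded treewidth. Order $N(C)$, which has at most $2\eta+2$ vertices. The *type* of $A\subseteq E(G_C)$ is the rank-$\rho$ MSO theory of $G_C/A$, with constants naming the images of the vertices of $N(C)$.

There are boundedly many types. Having a given type is an MSO property of $A$ in $G_C$, since the vertices of $G_C/A$ are the components of $(V(G_C),A)$. Proposition 24 thus gives the least size of a set of each type. We record $k+1$ if this size exceeds $k$ or the type does not occur.

Output $k$, the graph $G[Y]$, and the ordered neighborhood and table of every piece. This has size $k^{O(1)}$.

For $A\subseteq E(G)$, the graph $G/A$ arises from the contracted versions of $G[Y]$ and of the graphs $G_C$ by disjoint union and identification of named vertices. These operations respect rank-$\rho$ theories [10]. Hence whether $G/A$ satisfies $\varphi$ depends only on $A\cap E(G[Y])$ and on the types of the sets $A\cap E(G_C)$. The size of $A$ is the sum of the sizes of these parts. So the output determines whether $(G,k)$ is a Yes instance. ∎

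## 6 Conclusion

We proved that, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, contraction to a non-trivial hereditary class can have a polynomial kernel only if the class has bounded degree. A degree bound is not sufficient even for a lossy kernel, which answers the question of Saurabh and Tale. Together with bounded treewidth and MSO-definability, it does give a polynomial compression.

Our results do not classify all hereditary classes. Among MSO-definable ones, the remaining cases have bounded degree and unbounded treewidth. The simplest of them gives our closing question: does Maximum Degree Contraction admit a polynomial kernel for $d=3$, or for any $d$ with $3\le d\le12$?
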